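\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RZ}{\R\mathcal Z}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Four-dimensional small covers and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $4$-dimensional small covers and real moment-angle manifolds that carry an invariant metric of positive scalar curvature: the dual polytope must have a triangulation without interior edges. The same condition describes the simple $4$-polytopes that can be made mean convex, with acute dihedral angles and nonnegative scalar curvature. This answers a question of Gromov for such polytopes. We show that the condition is NP-complete. The method also gives a closed $4$-manifold $M$ such that $M\times S^1$ has positive scalar curvature, while no closed smooth manifold homotopy equivalent to $M$ does.
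\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a simple convex $n$-polytope with facets $F_1,\dots,F_m$. Following Davis and Januszkiewicz~\cite{DJ}, a \emph{small cover} over $P$ is a closed $n$-manifold with a locally standard $(\Z_2)^n$-action and orbit space $P$. Reflecting $P$ in all of its facets produces the \emph{real moment-angle manifold} $\RZ_P$, on which $(\Z_2)^m$ acts. Every small cover over $P$ is the quotient of $\RZ_P$ by a freely acting subgroup. A Riemannian metric on one of these manifolds is \emph{invariant} if the given action is isometric. Invariant metrics on a small cover and on $\RZ_P$ correspond to each other, and they turn $P$ into a right-angled polyhedron with totally geodesic facets. Their curvature was studied by Kuroki, Masuda and Yu~\cite{KMY}.

Wu and Yu~\cite{WY} proved that a $3$-dimensional small cover has positive scalar curvature exactly when the dual polytope $P^*$ is stacked, and that the metric can then be chosen invariant. They raised the problem of classification in higher dimensions. A closely related question of Gromov~\cite[\S1.7]{Gr} asks for the combinatorial types of mean convex Riemannian polyhedra with acute dihedral angles and nonnegative scalar curvature. Yu~\cite{Yu} treated the non-obtuse version for simple $3$-polytopes, constructed examples in higher dimensions, and asked for the complete list.

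We give this list in dimension four. A \emph{triangulation} of a polytope will always be geometric and use no new vertices. A simplicial $4$-polytope is \emph{$2$-stacked}~\cite{MW} if it has a triangulation all of whose edges lie in the boundary.

\begin{thm}\label{thm:main}
For a simple $4$-polytope $P$ the following are equivalent.
\begin{itemize}
\item[(i)] $\RZ_P$ has an invariant metric of positive scalar curvature.
\item[(ii)] $P$ has a Riemannian metric with positive scalar curvature, facets of nonnegative mean curvature, and dihedral angles at most $\pi/2$.
\item[(iii)] $P$ has a Riemannian metric with nonnegative scalar curvature, facets of nonnegative mean curvature, and dihedral angles less than $\pi/2$.
\item[(iv)] The dual polytope $P^*$ is $2$-stacked.
\end{itemize}
In particular, a small cover over $P$ has an invariant metric of positive scalar curvature if and only if $P^*$ is $2$-stacked.
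\end{thm}

\begin{cor}\label{cor:nonneg}
Let $P$ be a simple $4$-polytope. Then $\RZ_P$, or a small cover over $P$, has an invariant metric of nonnegative scalar curvature if and only if $P^*$ is $2$-stacked or $P$ is combinatorially a cube.
\end{cor}

In dimension three, being stacked amounts to the contractibility of the flag complex spanned by the graph of $P^*$. The analogous statement fails in dimension four (Example~\ref{exam:ten}). In fact, unless $\mathrm P=\mathrm{NP}$, no invariant computable in polynomial time can replace condition (iv).

\begin{thm}\label{thm:NP}
Given a simple $4$-polytope $P$ by rational inequalities, it is NP-complete to decide whether $\RZ_P$ has an invariant metric of positive scalar curvature.
\end{thm}

Our method also applies to metrics without symmetry. Rosenberg's $S^1$-stability conjecture~\cite[Conjecture 1.24]{Ro} predicts that $M$ has positive scalar curvature whenever $M\times S^1$ does. Seiberg--Witten theory gives counterexamples in dimension four; see \cite{Ro,LeB}. Kumar and Sen~\cite{KS} proved the conjecture up to homeomorphism for simply connected $4$-manifolds, and suggested that its failure is due only to exotic smooth structures. For arbitrary fundamental groups they showed that positive scalar curvature passes from $M\times S^1$ to $M\#j(S^2\times S^2)$ for some $j$. We show that there is an obstruction in the homotopy type, and that $j$ cannot be bounded.

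\begin{thm}\label{thm:stab}
For every $k\geq0$ there is a closed oriented smooth $4$-manifold $M$ such that $M\times S^1$ has a metric of positive scalar curvature, but no closed smooth manifold homotopy equivalent to $M\#j(S^2\times S^2)$ with $0\le j\le k$ has one.
\end{thm}

The main step is (i)$\Rightarrow$(iv) in Theorem~\ref{thm:main}, where a triangulation must be extracted from a metric. The analytic tool is surgery along $2$-spheres lying in a stable minimal hypersurface. This surgery is due to Bamler, Li and Mantoulidis~\cite{BLM}. We prove an equivariant version, in which the Meeks--Yau sphere theorem replaces their use of Ricci flow. We then perform as many of these surgeries as possible, and record them as flat triangles inside $P^*$. Disjointness of the spheres prevents the triangles from crossing. Minimal hypersurfaces in double covers show that the remaining regions of $P^*$ can be triangulated.

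Section~\ref{sec:surgery} contains the surgery. In Section~\ref{sec:triang} we prove (i)$\Leftrightarrow$(iv), and in Section~\ref{sec:angles} we treat dihedral angles and nonnegative curvature. Theorems~\ref{thm:NP} and~\ref{thm:stab} are proved in Sections~\ref{sec:NP} and~\ref{sec:stab}. We do not classify the $4$-dimensional small covers that have non-invariant metrics of positive scalar curvature.

\section{Equivariant surgery along $2$-spheres}\label{sec:surgery}

\subsection{Necks}
Let $(N,g)$ be a compact Riemannian manifold, possibly disconnected or with boundary. Let $\mu(N)=\mu(N,g)$ be the infimum of
\begin{equation}\label{eq:form}
\int_N\big(4|\nabla f|^2+\Sc f^2\big)+2\int_{\partial N}Hf^2
\end{equation}
over functions with $\int_N f^2=1$. Here $H$ is the mean curvature, with the sign that makes it positive for a Euclidean ball. In this section a finite group $G$ acts on $N$, and all metrics are invariant. We use two standard facts about closed $N$.

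\begin{itemize}
\item[(a)] If $\dim N\ge3$ and $\mu(N,g)>0$, then the conformal Laplacian is positive. Hence $g$ is conformal to an invariant metric with $\Sc>0$.
\item[(b)] Integration by parts in local coordinates writes $\int\Sc f^2$ as $\int(V\cdot\nabla f^2+Ff^2)$, where $V$ is linear and $F$ is at most quadratic in $\partial g$ (see~\cite{LL}). So $\mu$ is defined and continuous on $W^{1,p}$ metrics for $p>\dim N$. If $g$ is obtained by gluing smooth pieces along isometric boundaries, its form is the sum of the forms \eqref{eq:form} of the pieces. Such metrics, and $W^{1,p}$-continuous paths of them, can therefore be smoothed invariantly near the seams while keeping an inequality $\mu>\kappa$.
\end{itemize}

Let $N$ be closed, and let $\Sigma\subset N$ be an invariant closed embedded hypersurface. It may be one-sided, and $G$ may exchange its sides. Write $N_\Sigma$ for $N$ cut along $\Sigma$, and put $\wh\Sigma=\partial N_\Sigma$. This is a double cover of $\Sigma$. We also regard $\wh\Sigma$ as the boundary of an invariant tubular neighborhood of $\Sigma$. As such it has an invariant coorientation.

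\begin{defi}
We call $\Sigma$ a \emph{$\kappa$-neck} of $g$ if $\mu(N_\Sigma)>\kappa$ and $\mu(\wh\Sigma)>\kappa$, where $\wh\Sigma$ has the metric induced from $\Sigma$. A \emph{neck} is a $\kappa$-neck for some $\kappa>0$.
\end{defi}

Let $\psi>0$ be the first eigenfunction of $-4\Delta+\Sc$, normalized on each component of $N$. The \emph{weighted area} of a hypersurface is $\int\psi^2dA$. The next lemma is the weighted form of the descent argument of Schoen and Yau~\cite{SY}.

\begin{lem}\label{lem:stable}
Suppose that $\mu(N,g)>\kappa$ and that the two-sided immersion $\wh\Sigma\to N$ is stationary and stable for weighted area. Then $\Sigma$ is a $\kappa$-neck.
\end{lem}

\begin{proof}
Put $\mu=\mu(N,g)$ and $\psi^2=e^{-\phi}$. Stationarity says that $H=\partial_\nu\phi=-2\partial_\nu\psi/\psi$. Substitute $f=\psi u$ in the form \eqref{eq:form} of $N_\Sigma$ and integrate by parts. The boundary terms cancel, and what remains is at least $\int(4|\nabla u|^2+\mu u^2)\psi^2$. So $\mu(N_\Sigma)\ge\mu$.

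We have $S:=\Sc+2\Delta\phi-|\nabla\phi|^2=\Sc-4\Delta\psi/\psi\ge\mu$. Let $S_\Sigma$ be the same expression computed intrinsically on $\wh\Sigma$. The Gauss equation and $H=\partial_\nu\phi$ give
\[
2\big(|A|^2+\Ric(\nu,\nu)+\nabla^2\phi(\nu,\nu)\big)=S-S_\Sigma+|A|^2 .
\]
Stability therefore implies $\int_{\wh\Sigma}(2|\nabla u|^2+S_\Sigma u^2)\psi^2\ge\mu\int_{\wh\Sigma} u^2\psi^2$. The form \eqref{eq:form} of $\wh\Sigma$ takes the value $\int(4|\nabla u|^2+S_\Sigma u^2)\psi^2$ at $\psi u$. So $\mu(\wh\Sigma)\ge\mu$.
\end{proof}

The following collar construction is in the spirit of \cite{MS,LM}.

\begin{lem}\label{lem:stretch}
Let $\Sigma$ be a $\kappa$-neck of $g$. Let $k_s$, $0\le s\le1$, be a smooth path of metrics on $\wh\Sigma$ with $\mu>\kappa$, starting at the induced metric. For every $T$, the metric $g$ can be joined through metrics with $\mu>\kappa$ to a metric $g_1$ such that
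\begin{itemize}
\item $\wh\Sigma\subset N$ has a neighborhood equivariantly isometric to $(\wh\Sigma,k_1)\times[-T,T]$;
\item $\mu(N_{\wh\Sigma},g_1)>\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth $\beta:[0,1]\to[0,1]$ that vanishes near the endpoints and equals $1$ on $[\frac14,\frac34]$. For $\ell\ge0$ and $\theta\in[0,1]$, attach to $N_\Sigma$ the cylinder $\wh\Sigma\times[0,\ell]$ with the metric $dt^2+k_{\theta\beta(t/\ell)}$. Close its far end by the covering map $\wh\Sigma\to\Sigma$. Reparametrizing the normal coordinate identifies the result with $N$. The metrics so obtained are uniformly Lipschitz for bounded $\ell$, and they depend continuously on $(\ell,\theta)$ in $W^{1,p}$, including at $\ell=0$.

First keep $\theta=0$ and increase $\ell$ from $0$ to a large number $\ell_0\ge4T$. Then increase $\theta$ to $1$. The scalar curvature of the cylinder equals that of its slices in the first stage, and differs from it by $O(\ell_0^{-2})$ in the second. Integrating slice by slice shows that the cylinder has $\mu>\kappa$ throughout, and that this remains true if it is cut at its middle slice. Since $\mu(N_\Sigma)>\kappa$, fact (b) finishes the proof.
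\end{proof}

\subsection{The surgery}

\begin{prop}\label{prop:surgery}
Let $N$ be a closed orientable $4$-manifold, let $Y_0\subset N$ be a neck, and put $Y=\wh{Y_0}\subset N$. Then $Y$ contains an invariant, invariantly cooriented family $\mathcal S$ of disjoint $2$-spheres with the following properties.
\begin{itemize}
\item[(i)] If $Y$ is cut along $\mathcal S$ and capped with balls, every component has finite fundamental group.
\item[(ii)] Let $(N',Y')$ be obtained from $(N,Y)$ by equivariant surgery along an invariant subfamily of $\mathcal S$. Then $N'$ has an invariant metric with $\mu(N'_{Y'})>0$. In particular $\mu(N')>0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h$ be the metric of $Y$ and $\psi$ its first eigenfunction. Area for $\psi^2h$ is weighted area. We apply the equivariant sphere theorem of Meeks and Yau~\cite{MY} to $\psi^2h$. It gives an invariant finite union $\Sigma$ of disjoint embedded spheres and projective planes, whose parametrizations by $S^2$ have least area in their homotopy classes and generate $\pi_2$ of each component as a $\pi_1$-module. By Lemma~\ref{lem:stable}, $\Sigma$ is a neck of $h$. Put $\mathcal S=\wh\Sigma$.

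(i) Let $Y_1$ be a capped component, and let $Y_1^\circ\subset Y$ be the part outside the caps. Extend the inclusion $Y_1^\circ\to Y_1$ to a map $Y\to Y_1$ by sending the rest of $Y$ into a ball containing all the caps. This map kills the spheres of $\mathcal S$, so it is zero on $\pi_2$. But $\pi_2(Y_1^\circ)\to\pi_2(Y_1)$ is onto. Thus $\pi_2(Y_1)=0$, and $Y_1$ is aspherical if its fundamental group is infinite. Now $Y_1$ is a connected summand of a component of $Y$, which has positive scalar curvature by (a). By Gromov and Lawson~\cite[Theorem 8.1]{GL83}, such a summand is not aspherical.

(ii) The induced metric $k_0$ on $\mathcal S$ is conformal to an invariant metric $e^{2u}k_0$ of curvature $1$. Along the path $e^{2su}k_0$ the form \eqref{eq:form} is affine in $s$, so it stays positive. Choose $\kappa>0$ so that $\mu>\kappa$ on this path and both $\Sigma$ and $Y_0$ are $\kappa$-necks. Apply Lemma~\ref{lem:stretch} first in $Y$, and then in $N$ with the resulting path of metrics on $Y$. For every $T$ we obtain a metric with $\mu(N_Y)>\kappa$ in which each sphere of $\mathcal S$ has a neighborhood $S^2\times D^2(T)$. Here $D^2(T)$ is a flat disc on which the stabilizer acts trivially, and $Y$ corresponds to a diameter. Note that $\kappa$ does not depend on $T$.

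For each sphere of the subfamily, replace this neighborhood by $D^3\times S^1$ with the metric
\[
dr^2+a(r)^2g_{S^2}+T^2b(r/T)^2d\vartheta^2,\qquad 0\le r\le T.
\]
Here $dr^2+a^2g_{S^2}$ is a fixed smooth metric on $\R^3$ with $\Sc\ge\kappa_0>0$ and $a=1$ for large $r$. The positive function $b$ is constant on $[0,\frac14]$, and $b(s)=s$ for $s\ge\frac12$. For large $T$ the new piece has $\Sc\ge\kappa_0-O(T^{-2})$, and the metric is unchanged for $r\ge T/2$. In this piece $Y'=\{\vartheta=0,\pi\}$ is totally geodesic.

Choose functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|=O(T^{-1})$, such that $\chi_1$ is supported in the new pieces and $\chi_2$ vanishes for $r\le T/2$. Up to $O(T^{-2})\int f^2$, the value of \eqref{eq:form} at $f$ is the sum of its values at $\chi_1f$ and $\chi_2f$. Hence
\[
\mu(N')\ge\mu(N'_{Y'})\ge\min(\kappa,\kappa_0)-O(T^{-2}),
\]
which is positive for large $T$.
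\end{proof}

\section{Invariant metrics and triangulations of the dual polytope}\label{sec:triang}

Let $P$ be a simple $4$-polytope, $K=\partial P^*$ and $G=(\Z_2)^m$. The vertex $i$ of $K$ corresponds to $F_i$. We identify $\partial P$ with $|K|$ so that $F_i$ is the cell dual to $i$.

By a \emph{polyhedron} we mean a compact orientable smooth manifold with corners $Q$ whose boundary is a union of labelled facets $F_1,\dots,F_m$, such that each point of codimension $k$ lies in exactly $k$ of them. A facet may be empty or disconnected. Reflecting in the facets gives a closed orientable $G$-manifold $Z(Q)$, unique up to equivariant diffeomorphism \cite[\S17]{Da83}, with $Z(P)=\RZ_P$. We call $Q$ \emph{positive} if $Z(Q)$ has an invariant metric with $\mu>0$. By fact (a), condition (i) of Theorem~\ref{thm:main} says that $P$ is positive.

An invariantly cooriented hypersurface of $Z(Q)$ has the form $Z(S)$, where $S\subset Q$ is \emph{neat}, that is, properly embedded and transverse to all faces. Write $C=D^3\cap[0,\infty)^3$. This is the cone over a spherical triangle.

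\subsection{From a triangulation to a metric}
As in \cite{WY,Yu}, we use the equivariant surgery theorem: invariant metrics of positive scalar curvature persist under equivariant surgery of codimension at least three \cite[Theorem 11.1]{BB}.

\begin{prop}\label{prop:exist}
If $K$ is the boundary of a combinatorial $4$-ball $B$ without interior vertices or edges, then $P$ is positive.
\end{prop}

\begin{proof}
For each $4$-simplex $s$ of $B$, take a copy of $S^4\cap[0,\infty)^5$ with facets labelled by the vertices of $s$. Their disjoint union is positive. For each interior tetrahedron of $B$, form the connected sum at the two vertices carrying its labels. The link of an interior triangle of $B$ is a circle, so the edges carrying its labels have now closed up to a circle. Replace the neighborhood $S^1\times C$ of this circle by the product of $D^2$ with a spherical triangle. Upstairs these operations are equivariant surgeries of codimension four and three. So the resulting polyhedron $Q$ is positive.

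We have attached one handle for each interior simplex of $B$. Thus $Q$ is a regular neighborhood in $B$ of the $2$-complex dual to the interior simplices, and $F_i$ is the part of $\partial Q$ where the $i$-th barycentric coordinate is largest. The face of $Q$ labelled by a simplex $\varphi$ is empty if $\varphi$ is interior. If $\varphi\in K$, or $\varphi=\varnothing$, this face is the union of the handles dual to the interior simplices of the ball $\mathrm{Lk}(\varphi,B)$. It is therefore a PL ball. In dimensions at most four it is then a smooth ball after rounding corners.

A polyhedron with the face poset of $P$, all of whose faces are smooth balls, is diffeomorphic to $P$ (see \cite[\S5]{Wi} and \cite{Da14}). Hence $P$ is positive.
\end{proof}

\subsection{Crossing triangles}
A \emph{clique} is a set of pairwise adjacent vertices of $K$. We identify it with its convex hull in $P^*$. A \emph{triangle} is a clique with three vertices. The triangles that are not faces of $K$ correspond to the $3$-belts of $P$. Two triangles \emph{cross} if they meet transversely at one interior point. In that case neither is a face of $K$, and their boundaries have linking number $\pm1$ in $K$.

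The next lemma is a Radon argument familiar from the study of stacked triangulations; compare~\cite{MN}.

\begin{lem}\label{lem:radon}
A clique with at most five vertices is a simplex. Two such simplices meet in a common face, possibly empty, unless a triangle of one crosses a triangle of the other.
\end{lem}

\begin{proof}
If either assertion fails, there is a minimal affine dependence whose positive and negative parts lie in the given clique, or respectively in the two given cliques. A face of $P^*$ misses the convex hull of the remaining vertices. So neither part is a vertex or an edge. A minimal dependence in $\R^4$ has at most six points. Hence the two parts are crossing triangles.
\end{proof}

Let $\T$ be a set of pairwise non-crossing triangles that contains all triangles of $K$. Let $L$ consist of the cliques with at most four vertices all of whose triangles lie in $\T$. By Lemma~\ref{lem:radon}, $L$ is a geometric simplicial complex in $P^*$ containing $K$. The components of $P^*\setminus|L|$ will be called \emph{chambers}. Let $V(\Omega)$ be the set of vertices in the closure of a chamber $\Omega$.

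\begin{lem}\label{lem:chambers}
Suppose that, for every chamber $\Omega$, the set $V(\Omega)$ is a clique and none of its triangles crosses a member of $\T$. Then $P^*$ is $2$-stacked.
\end{lem}

\begin{proof}
The frontier of $\Omega$ is a subcomplex of $L$, so $\Omega$ lies in the convex hull of $V(\Omega)$. Triangulate this convex hull. By Lemma~\ref{lem:radon} the interior of each $4$-simplex misses $|L|$. Hence the $4$-simplices whose interiors lie in $\Omega$ cover $\overline\Omega$.

Collect these simplices for all chambers. They cover $P^*$, have disjoint interiors, and have all their edges in $K$. Two $4$-simplices containing crossing triangles have overlapping interiors near the crossing point. So there are no crossings, and by Lemma~\ref{lem:radon} the simplices form a triangulation.
\end{proof}

\subsection{A maximal family of surgeries}
For the rest of this section assume that $P$ is positive.

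A \emph{triangular disc of type $\tau$} is a neat disc $D$ with three sides, lying in the facets labelled by the triangle $\tau$. Then $Z(D)$ is a union of $2$-spheres. Equivariant surgery along them replaces $D\times D^2$ by $C\times S^1$. It creates no vertex and one edge, which is a circle labelled by $\tau$.

For a family $\D$ of disjoint triangular discs in $P$, let $P_\D$ be the result of these surgeries. The complement of the new circles in $P_\D$ is identified with $P\setminus\bigcup\D$. Let $\T(\D)$ consist of the triangles of $K$ and the types of the discs in $\D$. These are exactly the label sets of the edges of $P_\D$.

Suppose that $D$ has type $\tau\notin K$. The open set $\partial P\setminus\bigcup_{i\notin\tau}F_i$ deformation retracts to $\partial\tau$, and $\partial D$ is homotopic to $\partial\tau$ in it. These open sets are disjoint for disjoint triangles. Since disjoint discs in the ball $P$ have boundaries with linking number zero, no two members of $\T(\D)$ cross.

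Among all $\D$ for which $P_\D$ is positive, choose one with $\T=\T(\D)$ maximal. Put $Q=P_\D$, fix an invariant metric on $Z(Q)$ with $\mu>0$, and form $L$ and its chambers from $\T$. We shall verify the hypothesis of Lemma~\ref{lem:chambers}.

We work in two situations at once. In the first, $X=P^*$, and $\wt K,\wt L,\wt Q$ are $K,L,Q$. In the second, we fix a triangle $\sigma\in\T$ not in $K$. Then $X$ is the double cover of $P^*$ branched along $\sigma$, and $\wt K,\wt L$ are the preimages of $K,L$. The cover $\wt Q\to Q$ is the unbranched double cover defined by the mod $2$ linking number with a disc $D_\sigma\in\D$ of type $\sigma$. It extends over the new circles, because deleting them does not change the homotopy type of $Q$. Let $\iota$ be its deck transformation. Since $\sigma$ is flat, $X$ is a $4$-ball in both situations.

We label the facets of $\wt Q$ by the vertices of $\wt K$. Over $\bigcup_{i\notin\sigma}F_i\subset\partial P$, linking with $D_\sigma$ agrees with linking with $\partial\sigma$. Fix an isomorphism between the two covers over this set. For $i\notin\sigma$ it matches the two lifts of $F_i$ with the two lifts of $i$. For $i\in\sigma$ we label the whole preimage of $F_i$ by $i$. Then:
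\begin{itemize}
\item[(L1)] Facets of $\wt Q$ that meet have adjacent labels, and the vertices of $\wt Q$ correspond bijectively to the tetrahedra of $\wt K$.
\item[(L2)] A clique of $\wt K$ whose image is a simplex of $L$ is a simplex of $\wt L$.
\end{itemize}
Property (L1) is immediate from the construction. For (L2), choose a vertex of the clique off the branch locus, if there is one, and lift the image simplex through it. Each other vertex of the simplex has only one lift adjacent to the chosen vertex, so this lift is the given clique.

Chains now have coefficients in $\Z_2$. For a $3$-dimensional polyhedron $S$, let $y(S)$ be the sum of the label triples of its vertices. It is a cycle, because every edge of $S$ is a circle or has two ends.

\begin{lem}\label{lem:fill}
Let $Y_0$ be a neck in $Z(Q)$, and write $\wh{Y_0}=Z(S_0)$ with $S_0\subset Q$. Let $S$ be a union of components of the preimage of $S_0$ in $\wt Q$. Then $y(S)$ bounds a $3$-chain of $\wt L$ that involves only labels of facets meeting $S$.
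\end{lem}

\begin{proof}
Let $\mathcal S$ be the family given by Proposition~\ref{prop:surgery}. The components of $\mathcal S/G$ are orientable spherical reflection orbifolds. So they are spheres or discs with at most three sides.

A neat surface misses the edges of $Q$. Hence the triangular components form a family $\D'$ of discs in $P$ disjoint from $\D$. By Proposition~\ref{prop:surgery}(ii), $P_{\D\cup\D'}$ is positive. By maximality, all discs of $\D'$ have types in $\T$.

Cut $S$ along the lifts of $\mathcal S/G$, and cap each cut surface by its cone. Call the connected pieces $S_1,\dots,S_q$. Only triangular discs contribute new vertices, and each contributes two with the same labels. So $y(S)=\sum y(S_j)$. By (L1) and (L2), the label triple of every vertex of $S_j$ is a triangle of $\wt L$.

By Proposition~\ref{prop:surgery}(i), the orbifold fundamental group of $S_j$ is finite. This has two consequences. First, $\pi_1(S_j)$ is finite, so $\partial S_j$ consists of spheres. Second, any two components of facets of $S_j$ meet. Otherwise, killing all generators except the reflections in these two components would map the orbifold group onto $\Z_2*\Z_2$. Since $K_5$ is not planar, $S_j$ has at most four facet components.

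Thus $y(S_j)$ is a $2$-cycle on at most four vertices. It is zero, or it is the boundary of a tetrahedron whose four triangles lie in $\wt L$. By (L2), such a tetrahedron lies in $\wt L$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $a$ be a vertex of $\wt K$ off the branch locus, and let $\mathcal B$ be the set of vertices that are neither equal nor adjacent to $a$. Suppose $\mathcal B\ne\varnothing$. Then there is a compact region $E\subset\wt Q$ such that
\begin{itemize}
\item $E$ contains a neighborhood of $F_a$ and misses $F_{\mathcal B}=\bigcup_{b\in\mathcal B}F_b$;
\item the frontier $S$ of $E$ is as in Lemma~\ref{lem:fill}.
\end{itemize}
\end{lem}

\begin{proof}
By (L1), $F_a$ and $F_{\mathcal B}$ are disjoint. Write $|\cdot|$ for weighted area. Among sets $E_0\subset\wt Q$ of finite perimeter, minimize
\[
\mathcal A(E_0)=|\partial^*E_0\cap\operatorname{int}\wt Q|+|F_a\setminus E_0|+|F_{\mathcal B}\cap E_0|,
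\]
where the last two terms refer to traces. This is the perimeter of the set obtained by extending $E_0$ fully across $F_a$ and emptily across $F_{\mathcal B}$. So a minimizer exists.

In the second situation we may assume that $E_0\cap\iota E_0=\varnothing$. Indeed, replace $E_0$ by $E_0\setminus\iota E_0$. The first term does not increase, by symmetry and the inequality
\[
\mathrm{Per}(A\setminus B)+\mathrm{Per}(B\setminus A)\le\mathrm{Per}(A)+\mathrm{Per}(B).
\]
The second term increases by $|F_a\cap E_0\cap\iota E_0|$. Since $\iota a\in\mathcal B$, the third decreases by at least the same amount.

Near any point, identify $\wt Q$ with a fundamental domain for the local reflections in $Z(Q)$. Reflect $E_0$ in the facets other than $F_a$ and $F_{\mathcal B}$, and extend it across the latter as above. The mirrors are totally geodesic and the weight is invariant. So the mirrors are stationary, and they minimize weighted area in small balls. In such a ball we may therefore intersect a competitor with the half-spaces bounded by $F_{\mathcal B}$, or add to it the half-space beyond $F_a$, without increasing its perimeter. We can then compare it with $E_0$ in each reflected copy of $\wt Q$.

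Hence the boundary $\Gamma$ of the extended set is locally minimizing. As the dimension is four, it is smooth. By the maximum principle, each component of $\Gamma$ either misses $F_a\cup F_{\mathcal B}$ or is a component of one of these facets. Each component is stable after reflection. For this it suffices to test the first eigenfunction of the stability operator, which is invariant and has one sign, and so gives an admissible variation.

In the second situation, $E_0\cap\iota E_0=\varnothing$ and $a\in\iota\mathcal B$ imply that $\Gamma$ and $\iota\Gamma$ do not cross. By the maximum principle their components are equal or disjoint. In both situations, then, the image of $\Gamma$ in $Q$ has as its preimage in $Z(Q)$ an invariant embedded hypersurface $Y_0$ with $\wh{Y_0}$ stable. It is a neck by Lemma~\ref{lem:stable}.

To obtain $E$, remove from $E_0$ a thin tubular neighborhood of $\Gamma$, and add a collar of each component of $F_a$ contained in $\Gamma$.
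\end{proof}

\begin{lem}\label{lem:adjacent}
Let $\wt\Omega$ be a component of $X\setminus|\wt L|$. Any two distinct vertices in the closure of $\wt\Omega$ and off the branch locus are adjacent in $\wt K$.
\end{lem}

\begin{proof}
Suppose that two such vertices $a,b$ are not adjacent. Take $E$ and $S$ from Lemma~\ref{lem:separate}. Let $e$ be the sum of the tetrahedra of $\wt K$ that correspond to vertices of $\wt Q$ in $E$. Counting the ends of the arcs in which $E$ meets the edges of $\wt Q$ gives $\partial e=y(S)$. By Lemma~\ref{lem:fill}, $y(S)=\partial c$ for a chain $c$ of $\wt L$ that involves neither $a$ nor $b$.

So $z=e+c$ is a $3$-cycle of $\wt L$. It agrees with $\partial X$ near $a$, because $F_a\subset E$. It is empty near $b$, because $F_b\cap E=\varnothing$. Since $X$ is a ball, $z$ is the mod $2$ boundary of a union $U$ of closures of components of $X\setminus|\wt L|$. Then $U$ contains a neighborhood of $a$ in $X$ and misses a neighborhood of $b$. Thus $\wt\Omega$ lies both inside and outside $U$, a contradiction.
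\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Leftrightarrow$(iv)]
Proposition~\ref{prop:exist} gives (iv)$\Rightarrow$(i). Conversely, let $P$ be positive and let $\Omega$ be a chamber. In the first situation, Lemma~\ref{lem:adjacent} says that $V(\Omega)$ is a clique.

Suppose that a triangle $\tau\subset V(\Omega)$ crosses some $\sigma\in\T$. Pass to the second situation for this $\sigma$, and let $\wt\Omega$ be a component of the preimage of $\Omega$. Its closure contains a lift of each vertex of $\tau$. By Lemma~\ref{lem:adjacent} these lifts are pairwise adjacent, so $\partial\tau$ lifts to a closed loop. This is impossible, since $\partial\tau$ links $\partial\sigma$ once. Now Lemma~\ref{lem:chambers} gives (iv).
\end{proof}

\section{Dihedral angles and nonnegative scalar curvature}\label{sec:angles}

Metrics on $P$ are assumed to extend smoothly to a neighborhood of $P$. Let $x_i\ge0$ be a defining function of $F_i$. The angle along $F_i\cap F_j$ is acute exactly when $\langle\nabla x_i,\nabla x_j\rangle<0$. Call a metric \emph{strict} if $\Sc>0$, all facets have $H>0$, and all dihedral angles are acute.

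\begin{lem}\label{lem:strict}
Each of the conditions (ii) and (iii) of Theorem~\ref{thm:main} implies that $P$ has a strict metric.
\end{lem}

\begin{proof}
Assume (ii). At a boundary point, the matrix $(\langle\nabla x_i,\nabla x_j\rangle)$ of the facets through that point is positive definite with nonpositive off-diagonal entries. So its inverse has nonnegative entries. A partition of unity then gives smooth functions $c_j\ge0$ with
\[
\sum_{j:\,p\in F_j}c_j\langle\nabla x_i,\nabla x_j\rangle>0\quad\text{at every }p\in F_i.
\]
For small $\varepsilon$, the function $u=-\varepsilon\sum_j c_j\tanh(x_j/\varepsilon)$ has positive outward derivative on every facet. This follows from compactness and $0\le\tanh'\le1=\tanh'(0)$. For small $\delta>0$, the metric $e^{2\delta u}g$ has $\Sc>0$, $H>0$ and the same angles. Finally, add to the inverse metric a small symmetric tensor that is negative on $(dx_i,dx_j)$ along each $F_i\cap F_j$.

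Assume (iii). Let $w=e^{N\ell}$, where $\ell$ is a linear function that is nonconstant on each facet. For large $N$ we have $\Delta w>0$ on $P$, and $J_iw>0$ on $F_i$, where $J_i=\Delta_{F_i}+|A|^2+\Ric(\nu,\nu)$. Push each facet inward by the distance $\delta w$. Its mean curvature increases by $\delta J_iw+O(\delta^2)$. For small $\delta$ we get a domain diffeomorphic to $P$ with $H>0$ and acute angles. On it the metric $(1-\varepsilon w)^2g$ is strict for small $\varepsilon>0$.
\end{proof}

The next lemma uses the doubling idea of Gromov and Lawson~\cite{GL80}, applied to polyhedra in \cite{Gr,Yu}. We give an equivariant proof.

\begin{lem}\label{lem:double}
If $P$ has a strict metric, then $P$ is positive.
\end{lem}

\begin{proof}
We show that the double of a strict polyhedron along $F_1$ has a strict metric, invariant under the new reflection and under all earlier ones. Doubling along all $m$ facets in turn then proves the lemma.

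Write $g=dt^2+g_t$ in Fermi coordinates $(t,z)$ of a hypersurface extending $F_1$. Choose a smooth even convex function $\rho_1$ with $\rho_1(t)=|t|$ for $|t|\ge1$ and with $\rho_1''$ nonincreasing on $[0,1]$. Then $\rho(t)=\varepsilon\rho_1(t/\varepsilon)$ satisfies
\begin{equation}\label{eq:rho}
0\le1-\rho'^2\le2\varepsilon\rho''.
\end{equation}
Put $\Phi(t,z)=(\rho(t),z)$. Near $t=0$, realize the double as the domain $\{x_j\circ\Phi\ge0,\ j\ne1\}$ with the metric $dt^2+g_{\rho(t)}$. For $|t|\ge\varepsilon$ it consists of two copies of the original polyhedron.

The new scalar curvature and the new mean curvature of $F_j$ are
\begin{gather*}
\Sc\circ\Phi+2\rho''H_1+O(1-\rho'^2),\\
H_j\circ\Phi-\rho''\,\frac{\partial_tx_j\,|\nabla^zx_j|^2}{|\nabla(x_j\circ\Phi)|^3}+O(1-\rho'^2).
\end{gather*}
Here $H_1$ is the mean curvature of the slice through $\Phi(t,z)$, and the constants do not depend on $\varepsilon$. To see this, note that the terms not containing $\rho''$ depend smoothly on $\rho'$ and reduce to the old curvatures when $\rho'=\pm1$. For small $\varepsilon$ both coefficients of $\rho''$ have positive lower bounds. This is because $H_1>0$, and because $F_j$ meets $F_1$ transversely with $\partial_tx_j<0$. By \eqref{eq:rho}, both curvatures are positive.

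Finally, $\langle\nabla x_j,\nabla x_k\rangle$ changes by $-(1-\rho'^2)\,\partial_tx_j\,\partial_tx_k\le0$ along $F_j\cap F_k$. So the angles remain acute.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Restricting an invariant metric to a fundamental domain gives (i)$\Rightarrow$(ii). By Lemma~\ref{lem:strict}, (ii) implies (iii). By Lemmas~\ref{lem:strict} and~\ref{lem:double}, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonneg}]
The cube gives a flat torus, so the condition is sufficient. Let $g$ be invariant with $\Sc\ge0$, and suppose that $P^*$ is not $2$-stacked. Then no invariant metric has $\mu>0$. Hence $\Sc\equiv0$. The derivative of $\mu(g-s\Ric)$ at $s=0$ is the mean of $|\Ric|^2$, so $g$ is Ricci-flat.

By the splitting theorem~\cite{CG}, a closed Ricci-flat $4$-manifold is flat or has finite fundamental group. In the flat case $P$ is a cube by \cite[Theorem 1.2]{KMY}. In the other case the right-angled Coxeter group of $P$ is finite, so any two vertices of $P^*$ are adjacent. Then no triangulation of $P^*$ has an interior edge, contrary to our assumption.
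\end{proof}

\section{Examples and computational complexity}\label{sec:NP}

Our examples start from the cyclic $4$-polytope, with vertices in their cyclic order on the moment curve. Any two vertices are adjacent, and the facets are the sets $\{i,i+1,j,j+1\}$. Two triangles cross exactly when their vertices alternate.

\begin{exam}\label{exam:ten}
Take the cyclic polytope on $1,\dots,10$, and stellarly subdivide the edges $\{2,6\}$, $\{3,9\}$, $\{5,7\}$ and $\{8,10\}$. No facet contains two of them. Let $P^*$ be the resulting polytope, and let $v$ be the vertex subdividing $\{2,6\}$.

In a triangulation without interior edges, the link of $\{v,2\}$ is a disc bounded by the cycle $1,5,3,7$. It has no other vertex, since $v$ and $2$ have no other common neighbor. The diagonal $\{5,7\}$ is not an edge of $P^*$, so the triangulation contains $\{1,3,5\}$. Similarly it contains $\{2,4,8\}$. These triangles cross. Hence $\RZ_P$ has no invariant metric of nonnegative scalar curvature.

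Nevertheless the flag complex spanned by the graph of $P^*$ is contractible. The old vertices span a cone with apex $1$. The new vertices are pairwise non-adjacent, and the link of each is a cone with apex $1$ or $4$.

There are small covers with the same properties. The graph has a proper coloring by the eight vectors of odd weight in $(\Z_2)^4$, and any three of these are independent. Cut off each vertex of $P$ where the four colors are dependent, and color the new facet by a vector outside their span. The result is a characteristic function. The cuts preserve contractibility. They also preserve the failure of (iv), since a vertex of degree four lies in just one $4$-simplex of a triangulation without interior edges.
\end{exam}

We use the extension theorem of Lee and Nevo~\cite[Theorem 1.2(i)]{LN}: every geometric simplicial complex with vertices on the moment curve in $\R^4$ extends to a triangulation of the cyclic polytope.

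\begin{proof}[Proof of Theorem~\ref{thm:NP}]
By Theorem~\ref{thm:main} we must decide whether $P^*$ is $2$-stacked. A triangulation is a certificate, so the problem is in NP.

Deciding whether a $3$-uniform hypergraph is $2$-colorable is NP-complete~\cite{Lo}. Replace each hyperedge by one clause of positive literals and one of negative literals. It therefore suffices to encode formulas in which each clause has three distinct variables, all of the same sign.

\emph{The polytope.} Take a block $d_0<d_1<d_2<d_3$ of consecutive vertices for each variable, and a block $c_0<\dots<c_4$ for each clause. Put the variable blocks first, then the positive clauses, then the negative clauses. Represent a variable by $d_1$ and its negation by $d_2$. To a clause with literals $x_1<x_2<x_3$ attach the three \emph{special edges}
\[
\{c_2,x_1\},\qquad\{c_1,x_2\},\qquad\{c_3,x_3\}.
\]
Add vertices $v_1,v_2$ beyond exactly the four facets containing the first and the second edge, respectively. Add a vertex $v_3$ beyond the four facets containing the third edge and beyond exactly one further facet $\{c_1,c_2,x_3,x_3'\}$, where $x_3'$ is one of $x_3\pm1$.

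To find $v_3$, let consecutive parameters on the moment curve differ by $1$, except that those of $c_2$ and $c_3$ differ by a small $\delta$. The affine function defining a facet restricts on the curve to $\pm\prod(t-t_i)$, where the $t_i$ are the parameters of its vertices. At the midpoint of $\{c_3,x_3\}$ this function is zero for the four facets containing the edge. It is $O(\delta)$ for the two facets $\{c_1,c_2,x_3,x_3\pm1\}$, and at least $\frac12$ for all others. So the ray through this midpoint from a generic point near the centroid passes the required five hyperplanes first. If there are $n$ old vertices, $\delta=n^{-9}$ suffices, and all coordinates have polynomial size.

Each pair of blocks supports at most one special edge. Thus facets seen by different new vertices never share a triangle, and the new vertices can be added independently. Let $P^*$ be the convex hull. Its boundary is obtained by stellarly subdividing the special edges, and then performing for each clause the flip that replaces
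\begin{equation}\label{eq:flip}
\{v_3,c_2,x_3,x_3'\},\qquad\{c_1,c_2,x_3,x_3'\}
\end{equation}
by three tetrahedra around the edge $\{v_3,c_1\}$.

\emph{A triangulation gives an assignment.} Let $B$ be a triangulation of $P^*$ without interior edges. For a special edge $\{c,x\}$ with new vertex $v$, the link of $\{v,c\}$ in $B$ is a disc bounded by $c-1,x-1,c+1,x+1$. It has no interior vertex, except possibly $c_1$ when $v=v_3$. Call the literal \emph{selected} in its clause if this disc contains the edge $\{x-1,x+1\}$.

Suppose that a clause has no selected literal. Then $B$ contains $\{c_1,c_3,x_1-1\}$ and $\{c_0,c_2,x_2-1\}$. If the third disc has no interior vertex, $B$ contains $\{c_2,c_4,x_3-1\}$, which crosses the first of these triangles. Otherwise its interior vertex $c_1$ has degree at least three. Then $B$ contains one of $\{c_1,c_3,x_3\pm1\}$, which crosses the second. So every clause has a selected literal.

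If a variable and its negation were both selected, $B$ would contain $\{d_0,d_2,c\}$ and $\{d_1,d_3,c'\}$, with $c$ in a positive block and $c'$ in a negative one. These triangles cross. Hence the selected literals extend to a satisfying assignment.

\emph{An assignment gives a triangulation.} Choose one true literal in each clause. For each special edge $\{c,x\}$ take the following $4$-simplices of the cyclic polytope.
\begin{itemize}
\item If $x$ is chosen, take $\{x-1,x,x+1\}\cup\{c,c\pm1\}$.
\item If $x=x_3$ and $x_2$ is chosen, take $\{c_1,c_2,c_3\}\cup\{x,x\pm1\}$ and $\{c_1,c_3,c_4\}\cup\{x,x\pm1\}$.
\item Otherwise take $\{c-1,c,c+1\}\cup\{x,x\pm1\}$.
\end{itemize}
An interior triangle of one of these simplices consists of a chord of one block and a vertex of the other. If two such triangles cross and have their chords in different blocks, they come from the same special edge. This does not happen, as each special edge uses chords of only one block. If their chords lie in the same block, the chords must interlace. The only interlacing pair is $\{c_0,c_2\}$, $\{c_1,c_3\}$, which occurs when $x_3$ is chosen. Their third vertices lie in the blocks of $x_2$ and $x_1$ respectively, so the triangles do not alternate.

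By Lemma~\ref{lem:radon} and the extension theorem, our simplices belong to a triangulation $B_0$ of the cyclic polytope. The simplices chosen for a special edge already fill its link, so they form its whole star. Stellarly subdivide $B_0$ at the special edges. The only interior edges created are the edges $\{v_3,c_1\}$ of the clauses in which $x_2$ is chosen.

For such a clause, the simplex $s=\{v_3,c_1,c_2,x_3,x_3'\}$ is present and meets the boundary exactly in the tetrahedra \eqref{eq:flip}. Removing $s$ moves $\{v_3,c_1\}$ to the boundary. For every other clause, glue $s$ to these two tetrahedra. We obtain a combinatorial ball with boundary $\partial P^*$ and no interior vertices or edges. Proposition~\ref{prop:exist} completes the proof.
\end{proof}

\section{An obstruction for metrics without symmetry}\label{sec:stab}

The map $SL_4(\Z)\to SL_4(\mathbb F_7)$ is onto, and $2^4\equiv2\pmod 7$. So there is an integer $4\times4$ matrix with determinant $2$ that is congruent to $2I$ modulo $7$. Let $\Theta$ be the block sum of $r$ copies of this matrix. Put $\Lambda=\Z^{4r}$ and
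\[
\pi=\langle\,\Lambda,t\mid txt^{-1}=\Theta x\text{ for }x\in\Lambda\,\rangle .
\]
The kernel of the exponent of $t$, a map $\pi\to\Z$, is torsion-free abelian of rank $4r$.

\begin{lem}\label{lem:graph}
Let $N$ be a closed oriented $4$-manifold with positive scalar curvature and fundamental group $\pi$. Finitely many surgeries along $2$-spheres turn $N$ into a manifold $N'$ for which the induced map $\pi_1(N')\to\pi$ factors through a free group.
\end{lem}

\begin{proof}
Suppose that $W$ is obtained from $N$ by such surgeries and by cutting along $3$-manifolds with finite fundamental groups, and that $W$ has a metric with $\mu(W)>0$. At the start $W=N$. By fact (b), the double of $W$ has a smooth $\Z_2$-invariant metric with $\mu>0$. For this metric $\partial W$ is stationary for weighted area.

For each component of $W$ whose fundamental group has nontrivial image in $\pi$, choose a nonzero homomorphism from this image to $\Z$. At the first step use the exponent of $t$. At later steps the image will be free abelian of rank at most $4r$. These choices define a class $\xi\in H^1(W;\Z)$.

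Since $H^1(\partial W;\Z)=0$, the class $\xi$ is dual to a closed hypersurface. Minimize weighted area in its homology class, with $\partial W$ as a barrier, and discard any components in $\partial W$. We obtain a stable two-sided hypersurface $Y_0$ in the interior, and $\xi$ vanishes on $W\setminus\wh{Y_0}$.

Apply Lemma~\ref{lem:stable} and Proposition~\ref{prop:surgery} in the double, using the whole family $\mathcal S$. Cut one half along $Y'$, and call the result $W'$. It has $\mu(W')>0$, and its boundary components have finite fundamental groups. Each component of $W'$ is a component of $W$ cut along $\wh{Y_0}$, with $3$-handles attached. So its image in $\pi$ lies in the kernel of the chosen homomorphism.

After at most $4r+1$ steps, all pieces have trivial image. Glue them back along the cuts to obtain $N'$. Then $\pi_1(N')\to\pi$ factors through the fundamental group of the graph dual to the cuts.
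\end{proof}

\begin{prop}\label{prop:euler}
If $N$ is as in Lemma~\ref{lem:graph}, then $\chi(N)\ge16r^2-4r$.
\end{prop}

\begin{proof}
The matrix $\Theta$ acts on $H_j(\Lambda;\mathbb F_7)$ by $2^j$. Let $V=\mathbb F_7$, with $\Lambda$ acting trivially. Let $t$ act by the scalar for which the maps $H_j(\Lambda;V)\to H_j(\Lambda;V)$ in the Mayer--Vietoris sequence of the HNN extension are $1-2^{j+1}$. These maps are invertible for $j=0,1$ and zero for $j=2$. Hence
\[
H_1(\pi;V)=0,\qquad\dim H_2(\pi;V)=\tbinom{4r}2 .
\]

Let $N'$ be obtained by $s$ surgeries as in Lemma~\ref{lem:graph}. Then $\chi(N)=\chi(N')+2s$, and attaching $s$ two-cells to $N'$ gives a complex $X$ with fundamental group $\pi$. There is an exact sequence
\[
H_2(N';V)\to H_2(X;V)\to V^s\to H_1(N';V)\to0 .
\]
The surjection $H_2(X;V)\to H_2(\pi;V)$ kills the image of $H_2(N';V)$, because $N'\to B\pi$ factors through a graph. Therefore
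\begin{equation}\label{eq:count}
\tbinom{4r}2\le s-b_1(N';V).
\end{equation}

Now take coefficients in the field $\mathbb F_7(t)$. Then $b_0=b_4=0$, and $b_3=b_1$ by Poincar\'e duality and the automorphism $t\mapsto t^{-1}$. Specializing $t$ can only lower the ranks of the boundary maps, so $b_1(N';\mathbb F_7(t))\le b_1(N';V)$. Thus $\chi(N')\ge-2b_1(N';V)$. Together with \eqref{eq:count}, this gives $\chi(N)\ge2\binom{4r}2=16r^2-4r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $r=k+1$. Start with the connected sum of $r$ copies of $T^4$, one $S^1\times S^3$ and one $\mathbb CP^2$. Perform surgery on $16\binom r2$ circles to make the generators of different tori commute, and on $4r$ circles to impose $txt^{-1}=\Theta x$. The resulting manifold $M$ has fundamental group $\pi$, and
\[
\chi(M)=(1-2r)+32\tbinom r2+8r=16r^2-10r+1 .
\]
For $j\le k$ we have $\chi(M)+2j<16r^2-4r$. By Proposition~\ref{prop:euler}, no closed smooth manifold homotopy equivalent to $M\#j(S^2\times S^2)$ has positive scalar curvature.

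The class of $M$ in $H_4(\pi;\Z)$ is the sum of the classes of the tori. Conjugation by $t$ acts trivially on $H_4(\pi;\Z)$ and multiplies each of these classes by $2$. So they all vanish. Since $\Omega_4^{SO}(B\pi)=\Z\oplus H_4(\pi;\Z)$, the manifold $M$ is bordant over $B\pi$ to $\mathbb CP^2$. Hence $M\times S^1$ is bordant over $B(\pi\times\Z)$ to $\mathbb CP^2\times S^1$.

We finish with the bordism theorem \cite[Theorem 4.1]{RS}. It states that a closed connected oriented manifold of dimension at least five, whose universal cover is not spin, has positive scalar curvature if it is bordant over the classifying space of its fundamental group to a manifold of positive scalar curvature. It applies to $M\times S^1$ because of the summand $\mathbb CP^2$.
\end{proof}

Table~\ref{tab} places our classification beside that of \cite{WY}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}\small
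\begin{tabular}{|c|c|c|}
\hline
Invariant metric & $P^*$ in dimension $3$ & $P^*$ in dimension $4$\\
\hline
$\Sc>0$ & stacked & $2$-stacked\\
\hline
$\Sc\ge0$ & stacked, or the octahedron & $2$-stacked, or the cross-polytope\\
\hline
\end{tabular}
\medskip
\caption{Scalar curvature of small covers and real moment-angle manifolds}\label{tab}
\end{table}

In dimension three, the existence of any metric of positive scalar curvature on a small cover implies the existence of an invariant one. We do not know whether this holds in dimension four. Example~\ref{exam:ten} is a natural first case to decide.

\end{document}
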